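\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\rmRe}{\operatorname{Re}}
\newcommand{\rmIm}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lr}{L_{\mathrm{r}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

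\begin{document}

\title[Eigenfunction expansions up to the critical time]{The hypoelliptic Laplacian and quadratic operators: eigenfunction expansions up to the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mityagin, Siegl and Viola showed that the eigenfunction expansion of the semigroup of the hypoelliptic Laplacian on the circle converges absolutely in the largest open half-plane where the semigroup is bounded. We extend this to every partially elliptic operator with a symbol of degree two on $\T^d\times\R^m$, in a form which needs no assumption on the spectrum. For each complex time, including those on the critical line, we give necessary and sufficient conditions for unconditional and for absolute convergence, and we decide when unconditional convergence comes with convergence in operator norm. For the hypoelliptic Laplacian on the circle we also find the critical time from $L^p$ to $L^q$ of the invariant measure.
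\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq0$ and $m\geq1$, and let $\ell(y,\eta,\xi)$ be a complex polynomial of degree two on $\R^m\times\R^m\times\R^d$, with homogeneous quadratic part $\ell^\circ$. The subject of this work is the Weyl quantization
\begin{equation}\label{eq:L}
L=\ell^w(y,D_y,D_x)\quad\text{on } L^2(\T^d_x\times\R^m_y),\qquad \T=\R/2\pi\Z,
\end{equation}
with its maximal domain. Our standing assumption is partial ellipticity:
\begin{enumerate}
\item[(H)] $\rmRe\ell^\circ\geq0$, and the origin is the only integral curve in $\R^{2m+d}$ of the vector field $\partial_\eta\rmIm\ell^\circ\cdot\partial_y-\partial_y\rmIm\ell^\circ\cdot\partial_\eta$ on which $\rmRe\ell^\circ$ vanishes identically.
\end{enumerate}
When $d=0$, this says that the singular space of Hitrik and Pravda-Starov \cite{HP} is trivial. The class contains the quadratic Kramers--Fokker--Planck operators, the shifted and rotated oscillators
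\[
P_a=\tfrac12\big(-\partial_y^2+(y-\ii a)^2-1\big),\qquad Q_\theta=\tfrac12\big(-\ee^{-\ii\theta}\partial_y^2+\ee^{\ii\theta}y^2\big),\quad|\theta|<\tfrac\pi2,
\]
and, after a linear change of $x$, Bismut's hypoelliptic Laplacian on any flat torus,
\begin{equation}\label{eq:Lb}
L_b=\tfrac12(-\Delta_y+|y|^2-d)-b\,y\cdot\nabla_x,\qquad m=d,\quad b\in\R\setminus\{0\}.
\end{equation}

The spectral projections $\Pi_\lambda$ of such operators typically grow exponentially, so the expansion
\begin{equation}\label{eq:series}
\sum_\lambda\ee^{-tL}\Pi_\lambda
\end{equation}
may diverge although $\ee^{-tL}$ is bounded. For $Q_\theta$, Davies and Kuijlaars \cite{DK} found the time after which it converges. For $L_b$ on the circle, Mityagin, Siegl and Viola \cite[Thm.~3.6]{MSV} proved that the abscissa of absolute convergence is the number $\tau\approx2.399$ given by
\begin{equation}\label{eq:tau}
\frac\tau2=\coth\frac\tau2,\qquad\tau>0.
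\end{equation}
As they point out, in both cases this is the edge of the largest half-plane of complex times on which the semigroup is bounded. The two thresholds are computed separately and then seen to agree. Another route to $\tau$ is an identity of Wang \cite[Lem.~A.2]{Wa} for the projections $\Pi_{a,k}$ of $P_a$, which in this normalization reads
\begin{equation}\label{eq:Wang}
\sum_{k\geq0}\ee^{-tk}\|\Pi_{a,k}\|=(1-\ee^{-t})^{-1}\ee^{a^2\coth(t/2)},\qquad t>0.
\end{equation}

Less is known in general. For $d=0$ and $\ell=\ell^\circ$, Aleman and Viola \cite{AV} characterize the times at which $\ee^{-tL}$ is bounded or compact, and they note that the expansion converges for large $t$. Viola \cite{Vi13} gives exponential upper bounds for $\|\Pi_\lambda\|$, with exact rates when the eigenvalues are simple, and treats linear terms in \cite{Vi17}. Recently Perelmuter \cite{Pe} studied the periodicity of the boundedness region of $\ee^{-tL_b}$ and asked for hypotheses under which eigenvalues and projection norms determine such regions.

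Our aim is to show that the agreement found in \cite{MSV} holds throughout the class \eqref{eq:L}, and to make it exact on the critical line. The results are stated in Section \ref{s:results}. Theorem \ref{thm:main} is a convergence criterion for every $L$ and every $t\in\C$, and Theorem \ref{thm:real} is its half-plane form. In Sections \ref{s:model} and \ref{s:bdd} we move to a Fock space and describe boundedness there. Section \ref{s:proj} treats unconditional and absolute convergence, and Section \ref{s:norm} treats convergence in norm. Section \ref{s:proofs} completes the proofs and gives examples. In Section \ref{s:Lp} we return to the circle and find exactly those $p,q$ for which $\tau$ remains the critical time from $L^p$ to $L^q$.

\begin{remark}
The set $\N$ contains zero. For a polynomial $G$ of degree at most two, $G^\circ$ is its homogeneous part of degree two. The positive constants $c,C$ may change from line to line. An unbounded operator has norm $+\infty$. Appendix \ref{app:symbols} lists the main symbols.
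\end{remark}

\section{Results and summary of the method}\label{s:results}

\subsection{Results}

We shall see in Section \ref{s:model} that the generalized eigenspaces $\cE_\lambda$ of $L$ are finite-dimensional and have dense span. There is a bounded projection $\Pi_\lambda$ onto $\cE_\lambda$ which annihilates all the others; it is the Riesz projection whenever $L$ has compact resolvent. As in \cite{AV,MSV}, for $t\in\C$ we define $\ee^{-tL}$ on the span of the $\cE_\lambda$, and we call it bounded or compact if it has such an extension.

If $L$ has a non-real eigenvalue or a Jordan block, then $\|\ee^{-tL}\|$ is unbounded on every vertical line, already on one $\cE_\lambda$. In general, vertical translation must therefore be replaced by the following operation.

\begin{definition}\label{def:K}
Let $\Gamma\subset\C$ be the additive group generated by the eigenvalues of $L$. Let $K$ be the compact group of all homomorphisms $\chi$ from $\Gamma$ to the unit circle. For $\chi\in K$, the operator $\chi(L)$ is multiplication by $\chi(\lambda)$ on each $\cE_\lambda$.
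\end{definition}

\begin{theorem}\label{thm:main}
Let $L$ satisfy \textup{(H)} and let $t\in\C$.
\begin{enumerate}[(i)]
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\sup_{\chi\in K}\|\chi(L)\ee^{-tL}\|<\infty$;
\item for every $f\in L^2$, the series $\sum_\lambda\ee^{-tL}\Pi_\lambda f$ converges unconditionally;
\item $\|\ee^{-tL}\Pi_\lambda\|$ is bounded by a polynomial in $|\lambda|$.
\end{enumerate}
\item When these hold, $\sum_{\rmRe\lambda\leq\Lambda}\ee^{-tL}\Pi_\lambda$ converges in operator norm as $\Lambda\to\infty$ if and only if $\ee^{-tL}$ is compact.
\item $\sum_\lambda\|\ee^{-tL}\Pi_\lambda\|<\infty$ if and only if $\chi(L)\ee^{-tL}$ is compact for every $\chi\in K$.
\end{enumerate}
\end{theorem}

In (b) the sum is necessarily $\ee^{-tL}f$. If (a) fails, then so does (c), and by the Banach--Steinhaus theorem the terms of the series are unbounded for a generic $f$. Thus no ordering makes it converge. Lemma \ref{lem:bdd} turns the conditions on $\chi(L)\ee^{-tL}$ into inequalities for explicit polynomials of degree two.

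\begin{theorem}\label{thm:real}
Let $L$ satisfy \textup{(H)} and have real eigenvalues and no Jordan blocks. Then
\[
\tau(L)=\limsup_{\lambda\to\infty}\lambda^{-1}\log\|\Pi_\lambda\|
\]
is finite, and the following hold.
\begin{enumerate}[(i)]
\item The series \eqref{eq:series} converges absolutely if and only if $\rmRe t>\tau(L)$. In particular, $\ee^{-tL}$ is compact for these $t$.
\item If $\rmRe t<\tau(L)$, then $\ee^{-(t+\ii s)L}$ is unbounded for some $s\in\R$, and the expansion diverges for some $f\in L^2$.
\item If $\rmRe t=\tau(L)$, the expansion converges for every $f\in L^2$ if and only if $\sup_{s\in\R}\|\ee^{-(t+\ii s)L}\|<\infty$. This is always the case when $\ell$ has no terms of degree one. The convergence is then unconditional, and it holds in operator norm exactly when $\ee^{-tL}$ is compact.
\end{enumerate}
\end{theorem}

Here the eigenvalues are taken in increasing order. For the hypoelliptic Laplacian the three kinds of convergence hold on three different sets.

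\begin{corollary}\label{cor:Lb}
On any flat torus and for any $b\neq0$, the expansion of $\ee^{-tL_b}$ converges
\begin{enumerate}[(i)]
\item for every $f\in L^2$ if and only if $\rmRe t\geq\tau$;
\item in operator norm if and only if $\rmRe t\geq\tau$ and $t\notin\tau+\ii\pi(2\Z+1)$;
\item absolutely if and only if $\rmRe t>\tau$.
\end{enumerate}
\end{corollary}

In \cite{MSV} each $\Pi_\lambda$ is split further into Fourier modes. There are polynomially many pieces and $\|\Pi_\lambda\|$ is the largest of their norms, so (iii) contains \cite[Thm.~3.6]{MSV}. For this particular operator, (i) and (iii) could also be deduced from \eqref{eq:Wang}.

The last result concerns $d=1$. Conjugating by the ground state and setting $v=\sqrt2\,y$ turns $L_b$ into the Langevin operator
\[
\cL_b=-\partial_v^2+v\partial_v-\tfrac{b}{\sqrt2}\,v\partial_x,\qquad\text{with invariant measure }\ \dd\nu=(2\pi)^{-3/2}\ee^{-v^2/2}\,\dd x\,\dd v.
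\]
Let $\Pi^{n,k}$ be the rank-one projection for the Fourier mode $n\in\Z$ and the eigenvalue $k+\frac12(bn)^2$, $k\in\N$. Write $p'$ for the conjugate exponent and $s_q=\frac12\log\max\{1,q-1\}$.

\begin{theorem}\label{thm:Lp}
Let $b\neq0$ and $1<p,q<\infty$, and put
\begin{equation}\label{eq:taupq}
\tau_{p,q}=\inf_{s>s_q,\ s'>s_{p'}}\max\{s+s',\ \coth s+\coth s'\}.
\end{equation}
\begin{enumerate}[(i)]
\item For real $t$, $\sum_{n,k}\ee^{-t(k+\frac12(bn)^2)}\|\Pi^{n,k}\|_{L^p(\nu)\to L^q(\nu)}<\infty$ if and only if $t>\tau_{p,q}$.
\item The operator $\ee^{-t\cL_b}:L^p(\nu)\to L^q(\nu)$ is bounded when $\rmRe t>\tau_{p,q}$. It is unbounded at some point of each vertical line to the left of $\tau_{p,q}$.
\item We have $\tau_{p,q}\geq\tau$, with equality if and only if
\[
p\geq1+\ee^{-\tau}\approx1.091\quad\text{and}\quad q\leq1+\ee^{\tau}\approx12.016.
\]
\end{enumerate}
\end{theorem}

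For $(p,q)\neq(2,2)$ we do not study non-absolute convergence on the critical line.

\subsection{Strategy}

We do not need asymptotics for individual projections to prove Theorem \ref{thm:main}. Following Bohr's treatment of Dirichlet series (see \cite{Bo}), we view $\ee^{-tL}\Pi_\lambda$ as a Fourier coefficient of $\chi\mapsto\chi(L)\ee^{-tL}$. On its own this loses an arbitrarily small amount of time, and three further steps remove the loss.

First, on the Fock side $\ee^{-tL}$ is a change of weight and $K$ acts by rotations. The maximum of the new weight over $K$ is in general no longer a polynomial, but it defines a Hilbert space in which the $\cE_\lambda$ are orthogonal and through which $\ee^{-tL}$ factors. This is a lossless version of the comparison with radial weights used in \cite{HSV}. Second, the Tarski--Seidenberg theorem removes a logarithmic error in the converse direction. Third, convergence in norm follows the pattern of M.~Riesz's theorem on Dirichlet series at regular boundary points \cite{Ri}. There the main task is to verify the Tauberian condition, Lemma \ref{lem:window}.

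\section{A model on a Fock space}\label{s:model}

Let $V=\R^d\times\C^m$ and $\cZ=\Z^d\times\C^m\subset V$, with points $Z=(n,z)$. Give $\cZ$ the product of counting measure and Lebesgue measure. For a continuous real function $\Psi$, let $H_\Psi$ be the space of functions $F$ on $\cZ$ which are entire in $z$ and satisfy
\[
\|F\|_\Psi^2=\int_{\cZ}|F|^2\ee^{-2\Psi}<\infty.
\]

\begin{proposition}\label{prop:model}
Under \textup{(H)}, $L$ is unitarily equivalent to
\begin{equation}\label{eq:model}
Mz\cdot\partial_z+\kappa(n)\quad\text{on }H_\Phi,
\end{equation}
where
\begin{enumerate}[(a)]
\item $\Phi$ is a real polynomial of degree two on $V$, and $\Phi^\circ$ is positive definite;
\item $M$ is the sum of $S=\operatorname{diag}(\mu_1,\dots,\mu_m)$, with $\rmRe\mu_j>0$, and a nilpotent matrix commuting with $S$;
\item $\kappa$ is a polynomial of degree at most two, and $\rmRe\kappa^\circ(n)>0$ for $n\in\R^d\setminus\{0\}$.
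\end{enumerate}
\end{proposition}

\begin{proof}
The form $\ell^\circ(\cdot,0)$ on $\R^{2m}$ has nonnegative real part and trivial singular space. For such a form, \cite[Prop.~2.2]{Vi13}, which follows \cite{Sj,HSV}, provides a matrix $M$ as in (b) and a complex linear canonical map $\varkappa$ with
\[
\ell^\circ(\varkappa^{-1}(z,\zeta),0)=\ii Mz\cdot\zeta.
\]
It also provides a positive definite real quadratic form $\Phi_0$ on $\C^m$ and a unitary map $\mathcal T$, from $L^2(\R^m)$ onto the entire functions in $L^2(\C^m,\ee^{-2\Phi_0})$, which transforms Weyl symbols by composition with $\varkappa^{-1}$.

Since $M$ is invertible, $\ell(\cdot,n)$ has a unique critical point $Y_n\in\C^{2m}$, which is affine in $n$. Thus $\ell(Y,n)=\ell^\circ(Y-Y_n,0)+\ell(Y_n,n)$. Write $\varkappa Y_n=(z_n,\zeta_n)$. On the $n$-th Fourier coefficient $f_n$ of $f$, the map $\mathcal T$ turns $L$ into
\[
M(z-z_n)\cdot(\partial_z-\ii\zeta_n)+\kappa(n),\qquad\kappa(n)=\ell(Y_n,n)+\tfrac12\operatorname{tr}M.
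\]
The substitution $\mathcal Tf_n(z+z_n)=\ee^{\ii\zeta_n\cdot z-C|n|^2}F(n,z)$ gives \eqref{eq:model} with
\[
\Phi(n,z)=\Phi_0(z+z_n)+\rmIm(\zeta_n\cdot z)+C|n|^2,
\]
and (a) holds if $C$ is large.

For (c), note that $\kappa^\circ(n)=\ell^\circ(X)$, where $X=(Y,n)$ and $Y$ is the critical point of $\ell^\circ(\cdot,n)$. In terms of the associated bilinear form, $\ell^\circ(X,(Y',0))=0$ for all $Y'$. As $n$ is real,
\[
\kappa^\circ(n)=\ell^\circ(X,\overline X)=\ell^\circ(\rmRe X)+\ell^\circ(\rmIm X),
\]
so $\rmRe\kappa^\circ(n)\geq0$. If equality holds, then $\rmRe X$ and $\rmIm X$ lie in the kernel of $\rmRe\ell^\circ$. Hence $(\rmIm\ell^\circ)(\rmRe X,(Y',0))=0$ for all real $Y'$, and $\rmRe X$ is a stationary point of the vector field in (H). It follows that $\rmRe X=0$, so $n=0$.
\end{proof}

From here through Proposition \ref{prop:rate}, $L$ denotes any operator \eqref{eq:model} satisfying (a)--(c). For fixed $n$, the weight $\Phi(n,\cdot)$ is a positive Hermitian form independent of $n$ plus the real part of a holomorphic polynomial. The reproducing kernel of the standard Fock space therefore gives a constant $c_*>0$ with
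\begin{equation}\label{eq:eval}
\sup_{\|F\|_\Phi=1}|F(Z)|=c_*\ee^{\Phi(Z)},\qquad Z\in\cZ.
\end{equation}

To the monomial $z^\alpha$ supported on $\{n\}\times\C^m$ we attach the number $\lambda(n,\alpha)=\kappa(n)+\mu\cdot\alpha$. By (b) and (c),
\begin{equation}\label{eq:count}
c(|n|^2+|\alpha|)-C\leq\rmRe\lambda(n,\alpha)\leq|\lambda(n,\alpha)|\leq C(1+|n|^2+|\alpha|).
\end{equation}
In particular, the number of pairs $(n,\alpha)$ with $\rmRe\lambda(n,\alpha)\leq\Lambda$ grows polynomially in $\Lambda$. On polynomials of a given degree, $Mz\cdot\partial_z$ is $Sz\cdot\partial_z$ plus a commuting nilpotent operator. Expanding in homogeneous parts, we see that $\cE_\lambda$ is spanned by the monomials with $\lambda(n,\alpha)=\lambda$. For any $F$ entire in $z$, let $\Pi_\lambda F$ be the corresponding part of its Taylor series (compare \cite[Thm.~1.2]{Vi13}). By Cauchy's inequalities, $\Pi_\lambda$ is bounded on $H_\Phi$.

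The monomials have dense span. Indeed, fix $n$, let $F\in H_\Phi$ be supported on $\{n\}\times\C^m$ and orthogonal to all monomials, and set $F_r(z)=F(rz)$. By \eqref{eq:eval} and (a), $\langle F_r,F\rangle_\Phi$ is holomorphic in $r$ near $[0,1)$. Its Taylor series at $0$ vanishes, so it is zero on $[0,1)$. Since $\Phi(n,rz)\leq\Phi(n,z)+C_n$ for $0\leq r\leq1$, the $F_r$ stay bounded and tend weakly to $F$ as $r\to1^-$. Thus $F=0$.

\section{Boundedness and compactness}\label{s:bdd}

The group $\Gamma$ is generated by the $\mu_j$ and the values of $\kappa$ on $\Z^d$. It is finitely generated, so $K$ is a torus. This torus acts on $V$ by
\[
\chi Z=(n,\chi z),\qquad\chi z=(\chi(\mu_1)z_1,\dots,\chi(\mu_m)z_m).
\]
The action preserves $|Z|$, the set $\cZ$ and its measure. We have
\begin{equation}\label{eq:chi}
\chi(L)F(Z)=\chi(\kappa(n))F(\chi Z)=\sum_\lambda\chi(\lambda)\Pi_\lambda F(Z),
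\end{equation}
which for fixed $Z$ is an absolutely convergent Fourier series on $K$.

\begin{definition}\label{def:adm}
An operator is \emph{admissible} if it has the form
\[
TF(n,z)=\ee^{-\omega(n)}F(n,Bz),
\]
where $\omega$ is a complex polynomial of degree at most two and $B$ is an invertible matrix commuting with $S$. For such $T$ and for $\chi\in K$ we set
\[
\Phi_T(n,z)=\Phi(n,Bz)-\rmRe\omega(n),\qquad G_\chi(Z)=\Phi_T(\chi Z)-\Phi(Z).
\]
\end{definition}

Admissible operators form a group, and they commute with every $\Pi_\lambda$ and $\chi(L)$. The operator $\ee^{-tL}$ is admissible, with $\omega=t\kappa$ and $B=\ee^{-tM}$. Let $\Lr$ be multiplication by $\rmRe\lambda$ on each $\cE_\lambda$. Then $\ee^{-t\Lr}$ is also admissible, with $\omega=t\rmRe\kappa$ and $B=\ee^{-t\rmRe S}$. By \eqref{eq:eval}, if $\chi(L)T$ extends boundedly from the span of the monomials, then the extension is given by the same pointwise formula.

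Every point of $V$ lies within $\sqrt d$ of $\cZ$. It follows that, for a real polynomial $G$ of degree at most two,
\begin{equation}\label{eq:lattice}
G(Z)\leq o(|Z|^2)\ \text{ as }Z\to\infty\text{ in }\cZ\quad\Longrightarrow\quad G^\circ\leq0\ \text{ on }V.
\end{equation}
The next lemma adapts the criterion of \cite[Thm.~1.1]{AV} to our setting.

\begin{lemma}\label{lem:bdd}
If $T$ is admissible and $\chi\in K$, then
\[
\sup_{\cZ}\ee^{G_\chi}\leq\|\chi(L)T\|\leq|\det B|^{-1}\sup_{\cZ}\ee^{G_\chi}.
\]
Moreover, $\chi(L)T$ is compact if and only if $G_\chi^\circ$ is negative definite on $V$.
\end{lemma}

\begin{proof}
A change of variables and \eqref{eq:eval} give
\begin{equation}\label{eq:two}
\|\chi(L)TF\|_{\Phi+G_\chi}=\frac{\|F\|_\Phi}{|\det B|},\qquad\sup_{\|F\|_\Phi=1}|\chi(L)TF(Z)|=c_*\ee^{\Phi(Z)+G_\chi(Z)}.
\end{equation}
These imply the upper and the lower bound, respectively. If $G_\chi^\circ$ is negative definite, then $G_\chi\to-\infty$, and the inclusion $H_{\Phi+G_\chi}\subset H_\Phi$ is compact by Montel's theorem.

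Conversely, let $\chi(L)T$ be compact. Since the monomials have dense span, the normalized reproducing kernels $k_Z$ tend weakly to zero as $Z\to\infty$. By \eqref{eq:two}, $\ee^{G_\chi(Z)}=\|(\chi(L)T)^*k_Z\|\to0$. Hence
\[
G_\chi^\circ(Z)=\tfrac12\big(G_\chi(Z)+G_\chi(-Z)\big)-G_\chi(0)\to-\infty\quad\text{in }\cZ,
\]
and $G_\chi^\circ\leq0$ on $V$. If $G_\chi^\circ$ vanished at some $Z_0\neq0$, it would be invariant under translation along $\R Z_0$. It would then be bounded on the unbounded set of points of $\cZ$ within $\sqrt d$ of that line, which is impossible.
\end{proof}

\section{Unconditional and absolute convergence}\label{s:proj}

For admissible $T$, introduce the weight
\begin{equation}\label{eq:Psi}
\Psi(Z)=\max_{\chi\in K}\Phi_T(\chi Z).
\end{equation}
It is continuous and $K$-invariant.

\begin{proposition}\label{prop:uncond}
Let $T$ be admissible, with $A=\sup_\chi\|\chi(L)T\|<\infty$. Then $\sum_\lambda T\Pi_\lambda F$ converges unconditionally to $TF$ for every $F\in H_\Phi$. The sum over any set of eigenvalues defines an operator of norm at most $A|\det B|^{-1}$.
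\end{proposition}

\begin{proof}
By the lower bound in Lemma \ref{lem:bdd},
\begin{equation}\label{eq:sandwich}
\Phi_T\leq\Psi\leq\Phi+\log A\quad\text{on }\cZ.
\end{equation}
Thus $T$ maps $H_\Phi$ into $H_\Psi$ with norm at most $|\det B|^{-1}$, and the inclusion $H_\Psi\subset H_\Phi$ has norm at most $A$. For $U\in H_\Psi$, Parseval's identity for \eqref{eq:chi} gives
\[
\int_K|U(\chi Z)|^2\,\dd\chi=\sum_\lambda|\Pi_\lambda U(Z)|^2.
\]
Integrating against the invariant weight $\ee^{-2\Psi}$, we get $\|U\|_\Psi^2=\sum_\lambda\|\Pi_\lambda U\|_\Psi^2$. The same identity applies to $U$ minus any finite sum of the $\Pi_\lambda U$. Hence $\sum_\lambda\Pi_\lambda U$ converges unconditionally to $U$ in $H_\Psi$, and every subseries has norm at most $\|U\|_\Psi$. Take $U=TF$ and apply the inclusion into $H_\Phi$.
\end{proof}

\begin{proposition}\label{prop:converse}
If $T$ is admissible and $\|T\Pi_\lambda\|$ is bounded by a polynomial in $|\lambda|$, then $\sup_\chi\|\chi(L)T\|<\infty$.
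\end{proposition}

\begin{proof}
Let $\|F\|_\Phi=1$ and $R\geq2$, and let $Z=(n,z)\in\cZ$ with $|Z|\leq R$. Write $TF(n,z)=\sum_\alpha a_\alpha z^\alpha$. By \eqref{eq:two}, $|TF(n,\cdot)|\leq\ee^{CR^2}$ on the polydisc of radius $2R$, so
\begin{equation}\label{eq:cauchy}
|a_\alpha z^\alpha|\leq\ee^{CR^2}2^{-|\alpha|}.
\end{equation}
Since $\Phi$ is bounded below, there is $C_1$ such that the moduli of the terms with $|\alpha|>C_1R^2$ add up to at most $\ee^{\Phi(Z)}$. By \eqref{eq:count}, these include all terms with $|\lambda(n,\alpha)|>C_2R^2$, for a suitable $C_2$. There are polynomially many remaining eigenvalues, so the hypothesis and \eqref{eq:eval} give
\[
|\chi(L)TF(Z)|\leq\ee^{\Phi(Z)}+\sum_{|\lambda|\leq C_2R^2}|T\Pi_\lambda F(Z)|\leq R^{C}\ee^{\Phi(Z)}.
\]
Taking the supremum over $F$ and using \eqref{eq:two}, we obtain
\begin{equation}\label{eq:log}
G_\chi(Z)\leq C\log(2+|Z|),\qquad\chi\in K,\ Z\in\cZ.
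\end{equation}

It remains to remove the logarithm. By \eqref{eq:lattice}, every $G_\chi^\circ$ is nonpositive. For $0<\eps\leq\frac12$ we may therefore define
\[
W(\eps)=\max_{\chi\in K,\ Z\in V}\big(G_\chi(Z)-\eps|Z|^2\big).
\]
At a maximizing pair the gradient in $Z$ vanishes, and the Hessian is bounded uniformly in $\chi$ and $\eps$. Moving $Z$ to a nearest point of $\cZ$ thus changes the value by $\BigO(1)$. By \eqref{eq:log},
\begin{equation}\label{eq:W}
W(\eps)\leq C+\sup_{R\geq0}\big(C\log(2+R)-\eps R^2\big)\leq C'\log(1/\eps).
\end{equation}

Now $G_\chi(Z)$ is a real polynomial in $Z$ and $w=(\chi(\mu_j))_{j=1}^m$. The point $w$ ranges over a closed subgroup of the $m$-torus, which is defined by finitely many equations $w^\gamma=1$, $\gamma\in\Z^m$. By the Tarski--Seidenberg theorem, $W$ is semialgebraic. A semialgebraic function either vanishes for small $\eps$ or is asymptotic to a nonzero multiple of a rational power of $\eps$ as $\eps\to0^+$ \cite[App.~A.2]{Ho}. So \eqref{eq:W} forces $W$ to be bounded above. Letting $\eps\to0$ shows that $G_\chi\leq C$ uniformly in $\chi$, and Lemma \ref{lem:bdd} finishes the proof.
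\end{proof}

\begin{proposition}\label{prop:abs}
For admissible $T$, $\sum_\lambda\|T\Pi_\lambda\|<\infty$ if and only if $\chi(L)T$ is compact for every $\chi\in K$.
\end{proposition}

\begin{proof}
If the sum is finite, then $\chi(L)T=\sum_\lambda\chi(\lambda)T\Pi_\lambda$ is a norm limit of operators of finite rank.

Conversely, if every $\chi(L)T$ is compact, then Lemma \ref{lem:bdd} and the compactness of $K$ give $G_\chi^\circ(Z)\leq-c|Z|^2$ uniformly in $\chi$. This persists, with a smaller $c$, when $T$ is replaced by $\ee^{\eps\Lr}T$ for small $\eps>0$. Hence $\sup_\chi\|\chi(L)\ee^{\eps\Lr}T\|<\infty$. Proposition \ref{prop:uncond} now gives $\|T\Pi_\lambda\|\leq C\ee^{-\eps\rmRe\lambda}$, which is summable by \eqref{eq:count}.
\end{proof}

\section{Convergence in operator norm}\label{s:norm}

Throughout this section $T$ is admissible and compact, and $\sup_\chi\|\chi(L)T\|<\infty$. For an interval $I\subset\R$, let $\Pi_I=\sum_{\rmRe\lambda\in I}\Pi_\lambda$. For $s\in\R$, define $\chi_s\in K$ by
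\begin{equation}\label{eq:chis}
\chi_s(\lambda)=\ee^{-\ii s\rmRe\lambda},\qquad\text{so that }\chi_s(L)=\ee^{-\ii s\Lr}.
\end{equation}

\begin{lemma}\label{lem:window}
For every $h>0$,
\[
\lim_{\Lambda\to\infty}\ \sup_{I\subset[\Lambda,\Lambda+h]}\|T\Pi_I\|=0.
\]
\end{lemma}

\begin{proof}
Let $\|F\|_\Phi=1$, $U=TF$ and $U_I=\Pi_IU$. By \eqref{eq:two}, $\|U\|_{\Phi_T}=|\det B|^{-1}$. Let $K'$ be the closure of $\{\chi_s\}_{s\in\R}$ in $K$. Two eigenvalues define the same character of $K'$ exactly when their real parts agree. Bessel's inequality on $K'$, applied to \eqref{eq:chi}, therefore shows that
\begin{equation}\label{eq:bessel}
\int_{\Sigma}|U_I|^2\ee^{-2\Psi}\leq\int_{\Sigma}|U|^2\ee^{-2\Psi}
\end{equation}
for every measurable $K'$-invariant set $\Sigma\subset\cZ$.

Put $\Psi_2(Z)=\max_{\chi\in K}\Phi_T^\circ(\chi Z)$ and $\Delta=\Phi^\circ-\Psi_2$. These functions are continuous and homogeneous of degree two, and $\Psi=\Psi_2+\BigO(1+|Z|)$. By \eqref{eq:sandwich} and \eqref{eq:lattice}, $\Delta\geq0$ on $V$. Since $T$ is compact, there is $\delta>0$ with $\Phi^\circ-\Phi_T^\circ\geq2\delta|Z|^2$. Consider the closed $K'$-invariant cone
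\[
\Omega=\Big\{Z\in V:\ \max_{\chi\in K'}\Delta(\chi Z)\geq\delta|Z|^2\Big\}.
\]
For $R\geq2$ we split $\cZ$ into three $K'$-invariant sets and estimate $\int|U_I|^2\ee^{-2\Phi}$ on each.

\emph{The set $\Sigma_1=\{|Z|>R,\ Z\notin\Omega\}$.} Here $\Delta<\delta|Z|^2$, so $\Psi_2-\Phi_T^\circ\geq\delta|Z|^2$. By \eqref{eq:sandwich} and \eqref{eq:bessel},
\[
\int_{\Sigma_1}|U_I|^2\ee^{-2\Phi}\leq C\int_{\Sigma_1}|U|^2\ee^{-2\Psi}\leq C\ee^{-\delta R^2}\|U\|_{\Phi_T}^2.
\]

\emph{The set $\Sigma_2=\{|Z|>R,\ Z\in\Omega\}$.} Choose a Schwartz function $\varphi$ with $\int\varphi(s)\ee^{-\ii sr}\,\dd s=1$ for $0\leq r\leq h$. Then $U_I=\int\varphi(s)\ee^{\ii s\Lambda}\chi_s(L)U_I\,\dd s$, and so
\[
|U_I(Z)|^2\leq\|\varphi\|_{L^1}\int|\varphi(s)|\,|U_I(\chi_sZ)|^2\,\dd s.
\]
Integrate over $\Sigma_2$ and change variables. By the invariance of $\Psi$ and by \eqref{eq:bessel},
\[
\int_{\Sigma_2}|U_I|^2\ee^{-2\Phi}\leq C\sup_{\Sigma_2}w,\qquad w(Z)=\int|\varphi(s)|\,\ee^{-2(\Phi-\Psi)(\chi_{-s}Z)}\,\dd s.
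\]
We claim that $w(Z)\to0$ as $Z\to\infty$ in $\Omega\cap\cZ$. It suffices to consider sequences $Z_j$ for which $Z_j/|Z_j|$ has a limit $Z_*$, which lies in $\Omega$. The function
\[
s\mapsto\Delta(\chi_{-s}Z_*)=\Phi^\circ(\chi_{-s}Z_*)-\Psi_2(Z_*)
\]
is real analytic and nonnegative, and its supremum is at least $\delta$. It is therefore positive for almost every $s$. For such $s$,
\[
(\Phi-\Psi)(\chi_{-s}Z_j)=|Z_j|^2\big(\Delta(\chi_{-s}Z_*)+o(1)\big)\to+\infty.
\]
By \eqref{eq:sandwich}, dominated convergence applies and proves the claim.

\emph{The set $\Sigma_3=\{|Z|\leq R\}$.} By \eqref{eq:count}, only monomials with $|\alpha|\geq c\Lambda-CR^2$ occur in $U_I$ on this set. By \eqref{eq:cauchy}, for fixed $R$ we have $\sup_{\Sigma_3}|U_I|\to0$ as $\Lambda\to\infty$, uniformly in $F$ and $I$.

The bounds on $\Sigma_1$ and $\Sigma_2$ do not depend on $F$, $I$ or $\Lambda$. Letting $\Lambda\to\infty$ and then $R\to\infty$ proves the lemma.
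\end{proof}

We conclude with the convolution argument of Ingham \cite{In}.

\begin{proposition}\label{prop:norm}
The remainders $T_\Lambda=T\Pi_{(\Lambda,\infty)}$ tend to zero in norm as $\Lambda\to\infty$.
\end{proposition}

\begin{proof}
Negative definiteness is an open condition, so by Lemma \ref{lem:bdd} the operators $T\ee^{-\ii s\Lr}$ are uniformly bounded for complex $s$ in some disc $|s|<\eps$. They are entire in $s$ on a dense subspace. Hence they are holomorphic in operator norm in that disc.

Take $\psi\in C_c^\infty(-\eps,\eps)$ with $\psi(0)=1$, and let $\rho(r)=\frac1{2\pi}\int\psi(s)\ee^{\ii sr}\,\dd s$. This is a Schwartz function of integral one. By Proposition \ref{prop:uncond}, $\Lambda\mapsto T_\Lambda$ is a bounded step function. We claim that
\begin{equation}\label{eq:conv}
\int_\R\rho(r)T_{\Lambda-r}\,\dd r=\int_\Lambda^\infty\Big(\frac1{2\pi}\int\psi(s)\ee^{\ii sr}\,T\ee^{-\ii s\Lr}\,\dd s\Big)\dd r.
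\end{equation}
Integration by parts shows that the inner integral is $\BigO((1+|r|)^{-2})$ in norm, so both sides are bounded operators. On $\cE_\lambda$ both equal $T\int_{\Lambda-\rmRe\lambda}^\infty\rho$. This proves \eqref{eq:conv}, and it shows that both sides tend to zero in norm. Finally, the left side differs from $T_\Lambda$ by at most
\[
\int|\rho(r)|\,\|T_\Lambda-T_{\Lambda-r}\|\,\dd r,
\]
which tends to zero by Lemma \ref{lem:window} and dominated convergence.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:real}, and examples}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pass to the model of Proposition \ref{prop:model} and take $T=\ee^{-tL}$. In (i), (a) implies (b) by Proposition \ref{prop:uncond}, (b) implies (c) by the Banach--Steinhaus theorem, and (c) implies (a) by Proposition \ref{prop:converse}. In (ii), compactness is necessary because the partial sums have finite rank, and it is sufficient by Proposition \ref{prop:norm}. Part (iii) is Proposition \ref{prop:abs}.
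\end{proof}

Theorem \ref{thm:real} rests on a formula for the exponential growth rate of the projections. The formula allows multiple eigenvalues, non-real eigenvalues and Jordan blocks. For $r\in\R$, the forms $G_\chi^\circ$ attached to $T=\ee^{-r\Lr}$ are
\[
\mathcal Q_{r,\chi}(n,z)=\Phi^\circ(n,\ee^{-r\rmRe S}\chi z)-\Phi^\circ(n,z)-r\rmRe\kappa^\circ(n).
\]

\begin{proposition}\label{prop:rate}
The number
\[
g=\limsup_{\rmRe\lambda\to\infty}\frac{\log\|\Pi_\lambda\|}{\rmRe\lambda}
\]
lies in $[0,\infty)$. The forms $\mathcal Q_{r,\chi}$, $\chi\in K$, are all negative definite if and only if $r>g$. They are all nonpositive if and only if $r\geq g$.
\end{proposition}

\begin{proof}
The set of $r$ for which all the forms are negative definite is open, because $K$ is compact. It contains all large $r$, because for $r\geq0$
\[
\mathcal Q_{r,\chi}(n,z)\leq(C-cr)|n|^2+(C\ee^{-cr}-c)|z|^2.
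\]
By Lemma \ref{lem:bdd} and Proposition \ref{prop:abs}, it is the set where $\sum_\lambda\ee^{-r\rmRe\lambda}\|\Pi_\lambda\|$ converges. By \eqref{eq:count}, the abscissa of this series is $g$, so the set is $(g,\infty)$. Also $g\geq0$, since $\|\Pi_\lambda\|\geq1$. By continuity the forms are nonpositive at $r=g$.

Conversely, suppose that they are all nonpositive at $r$. Replace $(\Phi,\kappa)$ by $(\Phi^\circ,\kappa^\circ)$. The new model has the same rotations $z\mapsto\chi z$, since every character of the group generated by the $\mu_j$ extends to any larger abelian group. It thus has the same forms and, by the first part, the same $g$. In this model $G_\chi=\mathcal Q_{r,\chi}\leq0$. Lemma \ref{lem:bdd} and Proposition \ref{prop:uncond} show that $\ee^{-r\rmRe\lambda}\|\Pi_\lambda\|$ is bounded there, so $r\geq g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Now $L=\Lr$ and $\tau(L)=g$. For $t=r+\ii s$ we have $\ee^{-tL}=\chi_s(L)\ee^{-r\Lr}$. No nonzero element of $\Gamma\subset\R$ is annihilated by all the $\chi_s$, so they are dense in $K$.

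Part (i) follows from Propositions \ref{prop:abs} and \ref{prop:rate} and Lemma \ref{lem:bdd}. If $r<g$, then some $\mathcal Q_{r,\chi}$ takes a positive value, and by density we may take $\chi=\chi_s$. Then $\ee^{-(r+\ii s)L}$ is unbounded by \eqref{eq:lattice} and Lemma \ref{lem:bdd}. With Theorem \ref{thm:main}(i), this gives (ii).

Let $r=g$. Since $G_\chi(Z)$ is continuous in $\chi$, Lemma \ref{lem:bdd} shows that $\|\chi(L)\ee^{-gL}\|$ is bounded on $K$ if and only if it is bounded on $\{\chi_s\}$. If $\ell$ has no terms of degree one, then $Y_n$ is linear in $n$ in the proof of Proposition \ref{prop:model}. In that case $\Phi=\Phi^\circ$ and $\kappa=\kappa^\circ+\kappa(0)$, so $G_\chi=\mathcal Q_{g,\chi}-g\kappa(0)$ is uniformly bounded above. Part (iii) now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lb}]
Along a curve as in (H) we have $y=\eta=0$ and $\dot\eta=b\xi$, so $\xi=0$ and (H) holds. The symbol has no terms of degree one. On the Fourier mode $\ee^{\ii\xi\cdot x}$, a rotation in $y$ turns $L_b$ into $P_{b|\xi|}+\frac12b^2|\xi|^2$ plus a self-adjoint oscillator in $d-1$ variables with lowest eigenvalue $0$. Thus the eigenvalues are real and there are no Jordan blocks.

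For $\rmRe t>0$, the restriction of $\ee^{-tL_b}$ to this mode is compact. By \cite[Prop.~A.1]{MSV} (see also \cite{Vi17}), its norm is
\[
\ee^{-b^2|\xi|^2\mathcal R(t)},\qquad\mathcal R(t)=\frac{\rmRe t}2-\frac{\cosh\rmRe t-\cos\rmIm t}{\sinh\rmRe t}.
\]
Hence $\ee^{-tL_b}$ is bounded exactly when $\mathcal R(t)\geq0$, and compact exactly when $\mathcal R(t)>0$. On the line $\rmRe t=r$, the minimum of $\mathcal R$ is $\frac r2-\coth\frac r2$, attained precisely for $\rmIm t\in\pi(2\Z+1)$. Theorem \ref{thm:real} gives $\tau(L_b)=\tau$ and all three claims.
\end{proof}

\begin{remark}
The restriction on linear terms in Theorem \ref{thm:real}(iii) is needed. For $a\neq0$, $\log\|\Pi_{a,k}\|$ grows like $\sqrt k$ (see \cite[Sec.~3]{MSV}). So $\tau(P_a)=0$, and the expansion diverges for some $f$ on the critical line.
\end{remark}

\begin{remark}
For $Q_\theta$ one may take $M=1$ and $\Phi(z)=\frac12(|z|^2-\sin\theta\,\rmRe z^2)$ \cite[Sec.~1.2.1]{AV}. Proposition \ref{prop:rate} gives
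\[
\tau(Q_\theta)=\frac12\log\frac{1+|\sin\theta|}{1-|\sin\theta|},
\]
which is the rate found in \cite{DK}. Theorem \ref{thm:real} adds that the expansion converges for every $f$ on the critical line. For $\theta\neq0$, it converges in norm there exactly when $\rmIm t\notin\frac\pi2+\pi\Z$.
\end{remark}

\begin{remark}
For an example with non-real spectrum, take the Kramers--Fokker--Planck operator
\[
L=\tfrac12(-\partial_{y_2}^2+y_2^2-1)+a(y_1\partial_{y_2}-y_2\partial_{y_1}),\qquad a>\tfrac12.
\]
Before diagonalizing, $\Phi=\frac12|z|^2$ and $M=\left(\begin{smallmatrix}0&-a\\a&1\end{smallmatrix}\right)$, and $\ee^{-tL}$ is compact for all $t>0$ \cite[Sec.~1.2.2]{AV}. The eigenvalues $\mu_\pm=\frac12\pm\ii(a^2-\frac14)^{1/2}$ of $M$ are independent over $\Z$, so the phases $\chi(\mu_\pm)$ are arbitrary. The unit eigenvectors satisfy $|\langle e_+,e_-\rangle|=1/(2a)$. A matrix with eigenvectors $e_\pm$ and eigenvalues $w_\pm$ of modulus $\ee^{-t/2}$ is a contraction if and only if
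\[
1-\ee^{-t}\geq\frac1{2a}|1-w_+\overline{w_-}|.
\]
By Theorem \ref{thm:main}, for real $t$ the expansion converges for every $f$ if and only if
\[
t\geq\log\frac{2a+1}{2a-1}.
\]
At the endpoint it converges in norm but not absolutely.
\end{remark}

\section{The critical time from $L^p$ to $L^q$}\label{s:Lp}

On the mode $\ee^{\ii nx}$, the operator $\cL_b$ acts as $-\partial_v^2+v\partial_v-\ii\beta v$ with $\beta=bn/\sqrt2$. In this section $\|\cdot\|_q$ is the $L^q$ norm for the standard Gaussian measure $\gamma$. Define $\phi_k$, which depends on $\beta$, by
\[
g_u(v)=\exp\big(\beta^2+\ii\beta v+u(v-2\ii\beta)-\tfrac12u^2\big)=\sum_{k\in\N}\phi_k(v)\frac{u^k}{\sqrt{k!}}.
\]
The map $u\mapsto g_u$ is entire with values in each $L^q(\gamma)$, $q<\infty$. The operator acts on $g_u$ as $u\partial_u+\beta^2$, so $\phi_k$ is an eigenfunction with eigenvalue $k+\beta^2$. It is $\ee^{\ii\beta v}$ times a polynomial of degree $k$, so the functions $\ee^{\ii nx}\phi_k$ have dense span in $L^p(\nu)$. Gaussian integration gives $\int g_ug_w\,\dd\gamma=\ee^{uw}$ and
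\begin{equation}\label{eq:gu}
\log\|g_u\|_q=\beta^2+2\beta\rmIm u+\tfrac{q-1}2(\rmRe u)^2+\tfrac12(\rmIm u)^2.
\end{equation}
In particular $\int\phi_j\phi_k\,\dd\gamma=\delta_{jk}$, and
\begin{equation}\label{eq:rankone}
\|\Pi^{n,k}\|_{L^p(\nu)\to L^q(\nu)}=\|\phi_k\|_{p'}\|\phi_k\|_q.
\end{equation}

For $\beta=0$ we have the Ornstein--Uhlenbeck semigroup, whose complex-time bounds are due to Weissler \cite{We} and Epperson \cite{Ep}. In that case sharp asymptotics for $\|\phi_k\|_q$ are in \cite{LC}. For $q=2$, see \cite[Thm.~5.1]{MSV}. We need bounds for all $q$ which are uniform in $\beta$. Put
\[
J_q=\inf_{s>s_q}(ks+\beta^2\coth s),\qquad c_k=(k!\,\ee^kk^{-k})^{1/2}\asymp(1+k)^{1/4}.
\]

\begin{lemma}\label{lem:phi}
For $1<q<\infty$, $k\in\N$ and $\beta\in\R$,
\[
c_k^{-1}\ee^{J_q}\leq\sup_{u\in\C}\frac{|u|^k}{\sqrt{k!}\,\|g_u\|_{q'}}\leq\|\phi_k\|_q\leq c_k\ee^{J_q}.
\]
\end{lemma}

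\begin{proof}
The middle inequality is H\"older's, since $\int g_u\phi_k\,\dd\gamma=u^k/\sqrt{k!}$. If $k=0$, then $J_q=\beta^2$ and $|\phi_0|=\ee^{\beta^2}$, and $u=-2\ii\beta$ gives the first inequality. Let $k\geq1$.

For $s>s_q$ and $|u|^2=k\ee^{-2s}$, we use $q-1<\ee^{2s}$ in \eqref{eq:gu} to get
\[
\log\|g_u\|_q\leq\beta^2+\tfrac k2+2\beta\rmIm u-\tfrac12(\ee^{2s}-1)(\rmIm u)^2\leq\tfrac k2+\beta^2\coth s.
\]
Cauchy's formula on this circle gives the last inequality.

For the first inequality, suppose that $\beta\neq0$. Then $J_q=ks+\beta^2\coth s$ for a minimizing $s\geq s_q$ with $s>0$. It satisfies $|\beta|\leq\sqrt k\sinh s$, and if this inequality is strict then $\ee^{2s}=q-1$. We may therefore choose $u$ with
\[
|u|^2=k\ee^{2s},\qquad\rmIm u=-\beta\ee^s/\sinh s,
\]
and then either $\rmRe u=0$ or $q'-1=\ee^{-2s}$. In both cases $q'-1$ may be replaced by $\ee^{-2s}$ in the formula for $\|g_u\|_{q'}$, so
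\[
\log\|g_u\|_{q'}=\beta^2+\tfrac k2+2\beta\rmIm u+\tfrac12(1-\ee^{-2s})(\rmIm u)^2=\tfrac k2-\beta^2\coth s.
\]
This $u$ gives the claim. If $\beta=0$, take $|u|^2=k\ee^{2s_q}$, with $u$ real when $q>2$ and imaginary otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
We begin with (iii). By strict convexity, $\coth s+\coth s'\geq2\coth\frac{s+s'}2$, with equality only for $s=s'$. So the maximum in \eqref{eq:taupq} is at least $\tau$, with equality only at $s=s'=\tau/2$. The infimum is attained at some positive $s\geq s_q$ and $s'\geq s_{p'}$. It thus equals $\tau$ if and only if $s_q,s_{p'}\leq\tau/2$, which is the stated condition.

For (i), put $\lambda=k+\beta^2$ and, when $\lambda>0$, $\vartheta=k/\lambda$. Then $J_q+J_{p'}=\lambda j(\vartheta)$, where
\[
j(\vartheta)=\inf_{s>s_q,\ s'>s_{p'}}\big(\vartheta(s+s')+(1-\vartheta)(\coth s+\coth s')\big).
\]
The function $j$ is concave and upper semicontinuous on $[0,1]$, so it has a maximum point $\vartheta_0$. The expression under the infimum is affine in $\vartheta$ and convex in $(s,s')$, and the minimax theorem gives $j(\vartheta_0)=\tau_{p,q}$. Since $j(0)=2<\tau$, we have $\vartheta_0>0$. By \eqref{eq:rankone} and Lemma \ref{lem:phi},
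\[
c_k^{-2}\ee^{\lambda j(\vartheta)}\leq\|\Pi^{n,k}\|_{L^p(\nu)\to L^q(\nu)}\leq c_k^2\ee^{\lambda\tau_{p,q}}.
\]
The series in (i) therefore converges for $t>\tau_{p,q}$.

Let $t=\tau_{p,q}$. If $\vartheta_0=1$, then the terms with $n=0$ are at least $c_k^{-2}$, and their sum diverges. If $\vartheta_0<1$, choose for each large $n$ an integer $k=\beta^2\vartheta_0/(1-\vartheta_0)+\BigO(1)$. Then $\vartheta=\vartheta_0+\BigO(1/\lambda)$. As $j$ is Lipschitz near $\vartheta_0$, the corresponding term is at least $c/n$. The sum again diverges, which proves (i).

The first claim of (ii) follows from (i). For the second, suppose that $\ee^{-t\cL_b}$ is bounded for every $t$ with $\rmRe t=r$. It maps $\ee^{\ii nx}g_u$ to $\ee^{-t\beta^2}\ee^{\ii nx}g_{\ee^{-t}u}$. By \eqref{eq:gu}, the logarithm of the ratio of the two norms is a quadratic form in $(n,u)\in\Z\times\C$. It is bounded above, so by scaling it is nonpositive. Hence
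\[
\|g_w\|_q\leq\ee^{r\beta^2}\|g_u\|_p\quad\text{whenever }|w|=\ee^{-r}|u|.
\]
Cauchy's formula gives $|u|^k\|\phi_k\|_q\leq\sqrt{k!}\,\ee^{r\lambda}\|g_u\|_p$ for all $u$. Applying Lemma \ref{lem:phi} with the exponents $q$ and $p'$, we get $c_k^{-2}\ee^{\lambda j(\vartheta)}\leq\ee^{r\lambda}$. Along the pairs $(n,k)$ chosen above, this forces $r\geq\tau_{p,q}$.
\end{proof}

\appendix

\section{Symbols used}\label{app:symbols}
\begin{itemize}
\item $\ell$, $L$: the symbol and the operator, \eqref{eq:L}.
\item $\cE_\lambda$, $\Pi_\lambda$: a generalized eigenspace and its projection, Section \ref{s:results}.
\item $K$, $\chi(L)$, $\chi_s$: characters and their action, Definition \ref{def:K} and \eqref{eq:chis}.
\item $V$, $\cZ$, $\Phi$, $M$, $S$, $\mu_j$, $\kappa$: the Fock-space model, Section \ref{s:model}.
\item $T$, $B$, $\Phi_T$, $G_\chi$: an admissible operator and its weights, Definition \ref{def:adm}.
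\item $\Lr$: multiplication by $\rmRe\lambda$ on $\cE_\lambda$.
\item $\Psi$: the $K$-invariant weight, \eqref{eq:Psi}.
\item $\tau$, $\tau(L)$, $\tau_{p,q}$: the critical times, \eqref{eq:tau}, Theorem \ref{thm:real} and \eqref{eq:taupq}.
\end{itemize}

\end{document}
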